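# Logarithmic drift of the localisation transition in the permuted East model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The permuted East model keeps the ladder of magnetisation sectors of the quantum East model but relabels the Fock states of each hopping block at random. Exact diagonalisation has suggested that, with random-energy disorder, it localises above a finite value of the parameter $s$ setting the hopping $e^{-s}$. We prove that for $L$ spins the transition instead lies at $s=\frac12\ln L+\ln\ln L+O(1)$. Below this threshold, and hence at every fixed $s$, the mean Shannon entropy of the eigenstates is $(1-o(1))L\ln2$. Above it, the entropy tends to zero.

## I. Introduction

Isolated many-body systems normally thermalise, so any mechanism that prevents this deserves a careful test. One candidate is a kinetic constraint. In the quantum East model a spin flips only when its right neighbour is up, which leads to slow dynamics [1,2]. Roy and Lazarides added independent random energies to the Fock states and reported a fully localised phase at small hopping [3].

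To see whether real-space locality matters for this, Lazarides introduced the *permuted* East model [4]. Extrapolating exact diagonalisation linearly in $1/L$ at disorder strength $w=1$, he found a transition at $s_c=2.0$ or $2.5$, depending on the estimator. To our knowledge this is the only previous study of the model.

There is reason to doubt such an extrapolation. On a tree of degree $k$, localisation requires a hopping-to-disorder ratio of order at most $1/(k\ln k)$ [5]. For the unconstrained quantum random energy model this estimate predicts a critical disorder growing as $\sqrt L\ln L$ [3,6]. The constraint was thought to evade it.

Rigorous theory supports the estimate on infinite trees [7–9]. It has been transferred to random regular graphs of fixed degree, for averages over fixed energy windows [10]. Eigenvalue universality on those graphs [11] and complete delocalisation on tori [12] have recently been obtained at weak disorder. These results do not cover the permuted East graph. Its degree grows with $L$, its blocks retain all their short loops, and near the transition its disorder is strong.

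Here we locate the transition of the permuted East model to within a window of bounded width in $s$. It sits at the scale predicted by the tree estimate, so there is no localised phase at fixed $s$. We also bound the amplitudes of individual eigenstates, which requires resolving energies almost down to the level spacing.

The mechanism is the resonant delocalisation of Aizenman and Warzel [7], and we access the random graph by switchings, as in Ref. [13]. The main new step is a bound on the spreading inside one block that holds however its loops interfere. We first set up the model and its self-energies, then state and prove the result.

## II. Model Hamiltonian, ports and self-energies

### A. Permuted East model

Take $L$ spins on a ring, let $D=2^L$, and let $M_x$ count the up spins in the Fock state $x$. The East graph joins states that differ by an allowed flip. Let $B^{(M)}$ be the block of its adjacency matrix between sectors $M$ and $M+1$. Following Ref. [4], replace it by $P_MB^{(M)}Q_M^{\mathsf T}$, with independent uniform permutation matrices, and call the resulting symmetric matrix $A$. The Hamiltonian is
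$$
-e^{-s}A+\sum_x(M_x+w\epsilon_x)|x\rangle\langle x|,
$$
with independent centred Gaussians $\epsilon_x$ of variance $L$. Subtracting $L/2$ and dividing by $w\sqrt L$ gives
$$
H=-gA+V,\qquad g=\frac{e^{-s}}{w\sqrt L}. \tag{1}
$$
The potentials $V_x$ are independent Gaussians with variance one and mean $(M_x-L/2)/(w\sqrt L)$. We write
$$
\Lambda=gL,\qquad \ell=\ln L,\qquad K=\ell^2 .
$$

We call Fock states *sites*, and the vertices of the unpermuted blocks *ports*. A site of sector $M$ carries an upper port from $B^{(M)}$ and a lower port from $B^{(M-1)}$, which are *partners*. The permutations pair upper with lower ports uniformly, and independently in each sector.

We use two properties of the blocks.

**(B1)** Their degrees are at most $L$ and they have no four-cycles. Indeed, two configurations of one sector have at most one common neighbour above and one below.

**(B2)** In sectors with $M=L/2+O(\sqrt L)$, all but a fraction $e^{-cL^{1/3}}$ of the ports have degree $L/4+O(L^{2/3})$, as do their neighbours. The degrees count the patterns $01$ or $11$, so this follows from the bounded-difference inequality.

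These sectors contain at least $cD/\sqrt L$ sites. A four-cycle in $A$ needs two sites with common neighbours both above and below. Hence a given site of these sectors lies on one with probability at most $L^C/D$.

### B. Self-energies

Let $z=E+i\eta$, and let $G^{(T)}$ be the resolvent $(H-z)^{-1}$ with the sites $T$ deleted. For a port $p$, let $a_p$ be $g$ times the indicator vector of its neighbours. Define
$$
\Sigma^T_{pq}=a_p^{\mathsf T}G^{(T)}a_q,\qquad \Sigma_p=\Sigma^{\{x\}}_{pp},
$$
where $x$ is the site carrying $p$. We call $\operatorname{Im}\Sigma_p=\eta\|G^{(x)}a_p\|^2$ the *width* of $p$.

The restriction of $G$ to $T$ is the inverse of $V-z$ minus an *effective hopping matrix*. This consists of $gA$ on $T$ plus the elements $\Sigma^T_{pq}$, summed over the ports of each site. It is *dissipative*, meaning complex symmetric with positive semidefinite imaginary part. Eliminating sites by Schur complements preserves this property.

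We need three standard estimates. In the last two, $V,V'$ are independent Gaussians with variance one and bounded means.

**(T1)** For real vectors $a,a'$ and any $\eta>0$, the Boole–Loomis inequality [14] states that
$$
\bigl|\{E:|a^{\mathsf T}G^{(T)}a'|>\lambda\}\bigr|\le C\|a\|\|a'\|/\lambda .
$$
The same holds for the Stieltjes transform of any finite measure, with its total variation in place of $\|a\|\|a'\|$.

**(T2)** If $|\zeta|\le CK$, then with probability $1-O(1/K)$,
$$
\Bigl|f_0+\frac{f_1}{V-\zeta}\Bigr|\ge c\max(|f_0|,|f_1|)/K^3 .
$$
To see this, restrict to $|V-\zeta|\le C'K$. If $|f_1|\ge2C'K|f_0|$, the numerator $f_0(V-\zeta)+f_1$ has modulus at least $|f_1|/2$. Otherwise, use that its modulus exceeds $|f_0|/K$ with probability $1-O(1/K)$.

**(T3)** For any dissipative $2\times2$ matrix $Z$, we have $\|(\operatorname{diag}(V,V')-Z)^{-1}\|\le C$ with probability at least $3/4$.

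To see this, condition on $V-V'$. The matrix becomes $v-Z'$ with $v$ Gaussian. In triangular form $Z'$ has eigenvalues $k_1,k_2$ and an off-diagonal entry bounded by $2(\operatorname{Im}k_1\operatorname{Im}k_2)^{1/2}$. The norm is therefore at most $3/\min_j|v-k_j|$.

### C. Transmission between two sites

For a dissipative $2\times2$ matrix $X$, put $h=X_{12}$ and $\tilde X=X_{22}-h^2/(X_{11}+i)$, so that $\operatorname{Im}\tilde X\ge0$. Its *transmission* is
$$
t(X)=\bigl|(X+i)^{-1}_{12}\bigr|=\frac{|h|}{|X_{11}+i|\,|\tilde X+i|}\le|h| .
$$

Give the second site a potential $V$ and an outer self-energy $\Sigma'$ with $\operatorname{Im}\Sigma'\ge0$. Its amplitude $\psi$, and the self-energy $\Sigma$ of the first site, are
$$
\psi=h/d,\qquad \Sigma=X_{11}+h\psi,\qquad d=V-z-\Sigma'-X_{22}. \tag{2}
$$
Direct substitution gives
$$
\frac{|\psi|}{|\Sigma+i|}=t(X)\,\frac{|\tilde X+i|}{|V-z-\Sigma'-\tilde X|}, \tag{3}
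$$
$$
\operatorname{Im}\Sigma=(1,\bar\psi)\,\operatorname{Im}\bigl[X+\operatorname{diag}(0,z+\Sigma')\bigr]\,(1,\psi)^{\mathsf T}. \tag{4}
$$
Note that $|\tilde X+i||\Sigma'+i|\ge\max(1,|\tilde X|,|\Sigma'|)$, and that (4) implies $\operatorname{Im}\Sigma\ge|\psi|^2\operatorname{Im}\Sigma'$. With $\mathcal T(\Sigma)=\operatorname{Im}\Sigma/|\Sigma+i|^2$, we obtain
$$
\mathcal T(\Sigma)\ge\frac{t(X)^2}{(2+|V-z|)^2}\,\mathcal T(\Sigma'). \tag{5}
$$

Similarly, join $X$ to $X'$ at a site with potential $V$, and eliminate that site to get $X''$. Equation (3) with $\Sigma'=X'_{11}-(X'_{12})^2/(X'_{22}+i)$ gives
$$
t(X'')\ge\frac{t(X)\,t(X')}{2+|V-z|}. \tag{6}
$$

## III. Analytical results

Let $|\alpha\rangle$ be the eigenstates and $p_{\alpha x}=|\langle x|\alpha\rangle|^2$. The mean Shannon entropy of Ref. [4] is
$$
\mu_S=-D^{-1}\,\mathbb E\sum_{\alpha,x}p_{\alpha x}\ln p_{\alpha x}.
$$

**Theorem.** *Fix $w>0$, let $s$ depend on $L$, and set $s_*=\frac12\ln L+\ln\ln L$. As $L\to\infty$ the following hold.*

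*(i) If $s-s_*\to+\infty$, then $\mu_S\to0$.*

*(ii) If $s-s_*\to-\infty$ and $s$ is bounded below, then*
$$
\frac1D\,\mathbb E\sum_{\alpha,x}p_{\alpha x}\,\mathbf 1\Bigl\{p_{\alpha x}>\frac{e^{(\ln L)^{25}}}{D}\Bigr\}\to0. \tag{7}
$$
*In particular $\mu_S/\ln D\to1$. This includes every fixed $s$.*

Since $\Lambda\ell=e^{s_*-s}/w$, the two cases are $\Lambda\ell\to0$ and $\Lambda\ell\to\infty$. In both we have $g^2L\le C$, and so
$$
D^{-1}\,\mathbb E\operatorname{Tr}H^2\le C. \tag{8}
$$

### A. Localisation

Part (i) follows from the fractional-moment method [15] and spectral averaging [16].

At real $E$, put $\chi_y=G_{yx}/G_{xx}$ and $J=\sum_{y\ne x}|\chi_y|^2$. Expand $\chi_y$ in self-avoiding walks from $x$. Each step contributes $g$ times a diagonal resolvent element with the earlier sites deleted. Integrate the potentials in the order visited, using $\mathbb E|V-\zeta|^{-\nu}\le C/(1-\nu)$ with $\nu=1-1/\ln(1/g)$. Degrees are at most $2L$, so
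$$
\mathbb EJ^{\nu/2}\le\mathbb E\sum_{y\neq x}|\chi_y|^\nu\le\sum_{j\ge1}\kappa^j,\qquad \kappa=CLg\ln(1/g)\to0 .
$$

Write $1/G_{xx}=V_x-\phi(E)$, where $\phi$ does not depend on $V_x$ and $\phi'=1+J$. Eigenvalues with $p_{\alpha x}>0$ solve $\phi(E)=V_x$ and have $p_{\alpha x}=1/(1+J)$. Let $\varrho_x$ be the density of $V_x$. Changing variables from $V_x$ to $E$ gives
$$
\mu_S=\frac1D\sum_x\int\mathbb E\bigl[\varrho_x(\phi(E))\ln(1+J)\bigr]\,dE .
$$
The same change of variables shows that $\mathbb E\varrho_x(\phi(E))$ is the mean local density of states. Apply Cauchy–Schwarz with the weight $1+E^2$, and use (8) and $\ln^2(1+J)\le CJ^{\nu/2}$. This yields $\mu_S\le C\sqrt\kappa$, proving (i). ∎

### B. Decoupling of distant ports

We turn to part (ii). Fix $b\ge2$ and a sector with $|M-L/2|\le bw\sqrt L$. Take $E$ uniform on $[-b,b]$ and independent of everything else. Constants $c,C$ may depend on $b$, $w$ and the lower bound on $s$, but not on $M$. Set
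$$
R=K^3,\qquad r=2\lceil K^7\rceil,\qquad N=D\eta,
$$
and assume $e^{K^{12}}/D\le\eta\le1/L$.

Call a quantity *negligible* if, for some absolute $c'>0$ and large $L$, its modulus exceeds $N^{-c'}$ with probability at most $N^{-c'}$. Resolvent elements are *moderate*: by (T1) they exceed $N^\epsilon$ with probability $O(N^{-\epsilon})$, for every $\epsilon>0$. The same is true of the potentials.

A negligible quantity stays negligible when multiplied by a bounded number of moderate factors. Since $e^{CK^8}=N^{o(1)}$, so does a sum of $e^{CK^8}$ such terms. All sets and lists below have at most $e^{CK^8}$ elements and are chosen independently of $E$.

**Lemma 1.**

*(a) Let $a,a'$ be real vectors of bounded norm, independent of $E$. Suppose that, given the realisation, $T_1$ and $a$, each site lies within distance one of $T_2$ with probability at most $e^{CK^8}/D$. Then $a^{\mathsf T}(G^{(T_1\cup T_2)}-G^{(T_1)})a'$ is negligible. So is $a^{\mathsf T}G^{(T_1\cup T_2)}a_q$ for each port $q$ on $T_2$.*

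*(b) Fix a list of ports in sectors $M,M\pm1$, and let $T$ be the sites carrying them. If $q$ is an unlisted partner of a listed port, then $\Sigma^T_{pq}$ is negligible for every other port $p$ on $T$.*

*Proof.* (a) Write $G'=G^{(T_1)}$. Integrating over $E$ gives $\mathbb E\|G'a\|^2\le C/\eta$. Hence the squared norm of $G'a$ within distance one of $T_2$ has mean at most $e^{CK^8}/N$. Both claims now follow from
$$
G^{(T_1\cup T_2)}=G'-G'_{\cdot T_2}(G'_{T_2T_2})^{-1}G'_{T_2\cdot}.
$$
The inverse here has moderate entries by the Schur formula.

(b) Choose an independent uniform site $x'$ in the sector of $q$, and let $q'$ be its port of the same type. By (a), both $\Sigma^{T\cup x'}_{pq}-\Sigma^T_{pq}$ and $\Sigma^{T\cup x'}_{pq'}$ are negligible. On the event $x'\notin T$, exchanging $q$ and $q'$ preserves the law of the pairing. It also leaves the graph outside $T\cup x'$ unchanged. Thus $\Sigma^{T\cup x'}_{pq}$ and $\Sigma^{T\cup x'}_{pq'}$ have the same law on that event. ∎

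### C. Spreading within one block

Let $p$ be a port on a site $x$ of sector $M$. Let $U(p)$ be the ports at distance two from $p$ in its block. By (B1), each $u\in U(p)$ determines a unique *path* $(p,y,u)$. We use $y,u$ also for the sites carrying these ports. By (B2), almost all ports have $|U(p)|=(1+o(1))L^2/16$.

The *local data* of $p$ are $\Sigma_p$ and, for each $u\in U(p)$:

- the amplitude $\psi_u=(G^{(x)}a_p)_u$;
- the effective hopping matrix $X^u$ on $(x,u)$;
- the effective hopping matrix $Y^u$ on $(x,y,u)$.

In both matrices, $x$ and $u$ contribute only their ports in this block. Let $\langle\cdot\rangle$ denote the average over the upper or the lower ports of the sector. For each of the two types define
$$
\Xi=\Bigl\langle\sum_{u\in U(p)}\min\Bigl(\frac{|\psi_u|}{|\Sigma_p+i|},1\Bigr)\Bigr\rangle .
$$

**Lemma 2.** *With probability $1-O(\ell^{-3/2})$, the following hold for both types of port.*

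*(a) $\langle\min(1+|\Sigma_p|,L^3)\rangle\le\ell K$. All but a fraction $o(1)$ of the paths have $|\Sigma_p|\le K$, $\|X^u\|\le K$ and $t(X^u)\ge2e^{-K^3}$.*

*(b) $\Xi\ge c\Lambda^2/K^5$.*

*(c) Suppose $\Lambda\le L^{1/10}$. Then either $\Xi\ge cL/K^4$, or at least $4/5$ of the paths have $\|Y^u\|\le\frac12L^{-3/4}$ and $|Y^u_{12}|,|Y^u_{23}|\ge0.6g$.*

*Proof.* Call a property *typical* if it fails with probability $O(1/K)$ over the realisation, $E$ and a uniform path. By Markov's inequality, with probability $1-O(\ell^{-3/2})$ it then holds for all but a fraction $\ell^{-1/2}$ of the paths. Let $a'$ be the vector of the port of $y$ in this block, and $a''$ that of its partner.

(a) The upper bounds follow from (T1) and Markov's inequality. For the lower bound we use subharmonicity, in the manner of Herman [17].

Let $\chi=G^{(y)}(a'+a'')$. At $z_0=i(K+\eta)$ we have $\|\chi\|^2\le C/K^2$, and
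$$
(V_x-z_0)\chi_x=g\Bigl(1+\sum_{v\sim x,\,v\ne y}\chi_v\Bigr).
$$
Typically no four-cycle passes through $y$, so these sums involve disjoint sets for different $x\sim y$. Their squared moduli then add up to at most $2L\|\chi\|^2$. Hence typically the sum is at most $1/2$ in modulus, and $|\chi_x(z_0)|\ge L^{-2}$.

Let $P$ be the Cauchy distribution of width $K$. Subharmonicity gives
$$
\int\ln|\chi_x(E+i\eta)|\,dP(E)\ge-2\ell .
$$
The positive part of the integrand has integral at most $C$ by (T1), so the negative part has integral at most $C\ell$. The law of $E$ is at most $CK\cdot P$. Therefore $|\chi_x|\ge e^{-K^2\ell}$ typically, and likewise for $\chi_u$.

Now
$$
G_{xu}=G^{(y)}_{xu}+\frac{\chi_x\chi_u}{V_y-\zeta},\qquad \zeta=z+(a'+a'')^{\mathsf T}\chi .
$$
By (T1) and (T2), typically $|G_{xu}|\ge ce^{-2K^2\ell}/K^3$, and the restriction of $G$ to $\{x,u\}$ has norm at most $K$. The off-diagonal entry of the inverse of this restriction is then at least $|G_{xu}|/K^2$ in modulus. By Lemma 1(b) it equals $-X^u_{12}$ up to a negligible error. The bound on $t$ follows.

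(b) Let $\xi_y$ be the sum of $\psi_u$ over the paths through $y$, and put $G'=G^{(\{x,y\})}$. Solving the equation for $\psi$ at $y$ gives the exact identity
$$
g\,\xi_y=f_0+\frac{f_1}{V_y-\zeta'}, \tag{9}
$$
where
$$
f_0=a_p^{\mathsf T}G'a',\qquad f_1=a'^{\mathsf T}G'(a'+a'')\,\bigl(g+f_0+a_p^{\mathsf T}G'a''\bigr),
$$
and $\zeta'=z+(a'+a'')^{\mathsf T}G'(a'+a'')$. The two terms containing $a''$ in $f_1$ are negligible by Lemma 1(b).

The point of (9) is that $f_0$ and $f_1$ cannot both be small. Loops can cancel the direct hopping $g$ only if $f_0$ is itself of order $g$.

To make this precise, let $F$ be the Stieltjes transform of the normalised spectral measure of $a'$ for $H$ with $x,y$ deleted. Typically $y$ lies on no four-cycle and the mean of $V_u^2$ over its neighbours is bounded. The second moment of this measure is then bounded. The Nevanlinna representation reads
$$
1/F=m-z-F_1,
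$$
where $m$ is the mean and $F_1$ is the transform of a positive measure with mass equal to the variance. By (T1), typically $|F|\ge c/K$, that is, $|a'^{\mathsf T}G'a'|\ge cg^2L/K$.

Thus either $|f_0|\ge g/4$ or $|f_1|\ge cg^3L/K$. Since $g^2L\le C$, (T2) gives $|\xi_y|\ge cg^2L/K^4$ typically in either case. Finally, (B1) implies
$$
\Xi\ge\Bigl\langle\sum_y\min\bigl(|\xi_y|/|\Sigma_p+i|,1\bigr)\Bigr\rangle, \tag{10}
$$
which proves (b).

(c) By (T1), typically $\|Y^u\|\le C(g+Kg^2L)\le\frac12L^{-3/4}$. Restoring the site $u$ typically changes the effective $x$–$y$ hopping by at most $CK(g+Kg^2L)^2=o(g)$. Hence $Y^u_{12}=g+f_0+o(g)$ typically.

Suppose at least $1/20$ of the paths have $|Y^u_{12}|<0.6g$. Then a fixed positive fraction have $|f_0|\ge g/4$, and so $|\xi_y|\ge c/K^3$ by (T2). Equation (10) gives the first alternative. Otherwise, reversing paths gives the same frequency bound for $Y^u_{23}$, and the second alternative holds. ∎

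### D. Reduction to a tree of blocks

Fix the realisation and $E$. We build from them a random tree, whose probability and expectation we write as $\mathsf P$ and $\mathsf E$.

A tree of depth zero is a uniform port $p$ of the prescribed type, with value $\Sigma_p$. A tree of depth $j\ge1$ is built as follows.

1. Choose a uniform port $p$ of the prescribed type.
2. Record the effective hopping matrix on its site $x$ and on all sites $y,u$ of its paths. As before, $x$ and the $u$ contribute only their ports in this block.
3. Give the sites $y,u$ fresh independent potentials.
4. Give each $u$, as its outer self-energy $\Sigma'_u$, the value of an independent tree of depth $j-1$ and opposite type.

Schur complements then define the value $\Sigma$ of the tree and local data $\psi_u,X^u,Y^u$. These obey (2), and $X^u$ is independent of $(V_u,\Sigma'_u)$. The loops inside each block are retained in the matrix of step 2.

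**Lemma 3.** *There is an absolute $c_0\in(0,1)$ with the following property. Put $\delta=N^{-c_0}$. Let $f$ be a function of the local data with $|f|\le1$ and Lipschitz constant at most $1/\delta$ in the maximum norm. For any depth $1\le j\le4r+2$,*
$$
|\mathsf Ef-\langle f\rangle|\le\delta
$$
*with probability at least $1-\delta$.*

*Proof.* We implant the tree in the graph. List the ports used at each node, and let $T$ be the sites carrying them. There are at most $e^{CK^8}$ of these. Except with probability $e^{CK^8}/D$, the ports are distinct and lie on distinct sites.

For every link of the tree, pair the port $u$ with the root port of the attached subtree, and pair their former partners with each other. Assign the fresh potentials, and resample those of the other altered sites.

Each such switching turns a uniform pairing with some prescribed pairs into a uniform pairing with one more prescribed pair. The listed ports are distributed as in an exploration of a uniform pairing, except that they are drawn with replacement. Hence the new realisation and its root have the law of an original realisation and an independent uniform port, up to total variation $e^{CK^8}/D$.

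The matrix $\Sigma^T$ is the same before and after switching. Apply Lemma 1(a) with $T_1$ the sites of one node and $T_2$ those of the other nodes. To check its hypothesis, sample a port in advance for every possible position in the tree. The lemma shows that entries between different nodes are negligible, and that deleting the other nodes changes the matrix of a node negligibly. By Lemma 1(b), all off-diagonal entries involving a former partner are negligible too.

Dropping these errors and restoring the sites gives exactly the tree construction. The inverses needed to restore sites are resolvents of the new realisation, so their entries are moderate. By the resolvent identity, the local data of the root in the new realisation agree with those of the tree up to negligible errors.

The same argument applies to two independent trees. It also applies to one tree and an additional uniform port whose sites keep their partners and potentials. Consequently each of
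$$
\mathbb E(\mathsf Ef)^2,\qquad \mathbb E\bigl[(\mathsf Ef)\langle f\rangle\bigr]
$$
equals the mean of $f(p_1)f(p_2)$ over two independent uniform ports of one realisation, up to $CN^{-c'}/\delta$. That mean is $\mathbb E\langle f\rangle^2$. Choosing $c_0$ small gives $\mathbb E(\mathsf Ef-\langle f\rangle)^2\le\delta^3$, and Chebyshev's inequality finishes the proof. ∎

We apply Lemma 3 to polynomially many functions, so a union bound is harmless. Indicator functions are handled by Lipschitz interpolation between two thresholds. In this way Lemma 2 holds for the trees at every depth, with its thresholds relaxed by constant factors. In part (c) the relaxed conditions are $\|Y^u\|\le L^{-3/4}$ and $|Y^u_{12}|,|Y^u_{23}|\ge g/2$.

### E. Proliferation of resonances

**Proposition.** *With probability $1-O(\ell^{-3/2})$ the following implication holds. If at least half the upper ports have width at least $\delta$, then all but a fraction $o(1)$ have width at least $e^{-K^{11}}$.*

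*Proof.* We work on the event supplied by Lemmas 2 and 3.

**Step 1: long branches carry a large total transmission.** Consider a tree of depth $r$. Since $r$ is even, its root and leaves have the same type. Number the elements of each $U(p)$, so that a branch from root to leaf is a word of length $r$ in at most $L^2$ letters. Branches that do not exist are given weight zero.

Along a fixed branch, the matrices $X_1,\dots,X_r$, the junction potentials $V_1,\dots,V_r$ and the leaf are independent. Let $X_{\rm mid}$ be the result of joining $X_2,\dots,X_{r-1}$. We claim that, summing over the middle letters,
$$
\sum\mathsf E\bigl[t(X_{\rm mid});\,t(X_{\rm mid})\ge L^{-4r}\bigr]\ge e^r. \tag{11}
$$

First we convert amplitudes into transmissions. Write $t=t(X^u)$ and $m=1+|\Sigma'_u|$. The right side of (3) is at most
$$
t+\frac{tm\,(1+|V_u-z|)}{|V_u-z-\Sigma'_u-\tilde X|}.
$$
Truncating at one and integrating over $V_u$ gives at most $C\ell\,(t+L^{-3})\min(m,L^3)$. Now sum over $u$ and use independence and Lemma 2(a). Since $\Xi\ge K^{-7}$ by Lemma 2(b), terms of order $L^{-3}$ can be absorbed, and
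$$
\mathsf E\sum_u t(X^u)\,\mathbf 1\{t(X^u)\ge L^{-3}\}\ge c\,\Xi/K^2. \tag{12}
$$

Let $\Xi^\pm$ be the values of $\Xi$ for the two types. Suppose first that $\Xi^+\Xi^-\ge L^{1/10}$. Restrict the junctions to $|V_j-z|\le1$, which has probability at least $c$ each. By (6) and (12), the sum in (11) is at least $(c\,\Xi^+\Xi^-/K^4)^{(r-2)/2}\ge e^r$.

Otherwise Lemma 2(b) forces $\Lambda\le L^{1/10}$, and the second alternative of Lemma 2(c) holds for both types. On the paths it describes, with $v=V_y-E$,
$$
h(v)=Y_{13}+\frac{Y_{12}Y_{23}}{v-i\eta-Y_{22}} .
$$
For $L^{-1/4}\le|v|\le1$ we have $\|X^u\|\le2L^{-3/4}$ and $|h(v)-h(-v)|\ge g^2/(4|v|)$. So at least one of $\pm v$ gives $|h|\ge g^2/(8|v|)\ge L^{-3}$. Keeping only these events and integrating over $v$, we get $\mathsf E\sum_u|h|\ge c\Lambda^2\ell$.

Restrict the junctions to $L^{-1/4}\le|V_j-E|\le1$. Their tridiagonal matrix is diagonally dominant, so $\|X_{\rm mid}\|\le1$. Hadamard's bound on its determinant gives
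$$
t(X_{\rm mid})\ge\frac14\,\frac{\prod_{j=2}^{r-1}|h_j|}{\prod_{j=2}^{r-2}2|V_j-E|}.
$$
Each junction integral contributes $c\ell$. The sum in (11) is therefore at least $(c\Lambda^2\ell)^{r-2}(c\ell)^{r-3}$. This exceeds $e^r$ because $\Lambda\ell\to\infty$, which proves the claim.

Now attach $X_1$ and $X_r$, restricted to norm at most $2K$ and transmission at least $e^{-K^3}$. By (T3), with conditional probability at least $1/2$, both $V_1$ and $V_{r-1}$ are bounded and the resolvent on those two junctions has bounded norm. Let $X$ be the matrix of the whole branch and $h=X_{12}$. Using (6) and Lemma 2(a),
$$
\sum_{\rm branches}\mathsf E\bigl[|h|;\ \|X\|\le CK^2,\ |h|\ge L^{-5r}\bigr]\ge c\,e^{r-2K^3}. \tag{13}
$$

**Step 2: wide ports generate wider ports.** Let $\Phi(\tau)$ be the fraction of upper ports with $|\Sigma_p|\le R$ and width at least $\tau$. Put $\pi_0=L^{-4r}$ and $\tau_*=L^{-11r}$. We show, for $\tau=2^j\delta\le\tau_*$, that
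$$
\Phi(\tau)\ge\pi_0\quad\Longrightarrow\quad\Phi(2\tau)\ge\pi_0. \tag{14}
$$

Using independent coins, mark some of the leaves counted by $\Phi(\tau)$, so that each leaf is marked with probability exactly $\pi_0$. Take a branch contributing to (13) whose leaf is marked. Apply (2) with $V=V_r$ and $\Sigma'$ the value of the leaf.

The number $\gamma=-\operatorname{Im}d$ lies in $[\tau,2R]$. Completing the square in (4) gives
$$
\operatorname{Im}\Sigma\ge\gamma\,|h/d-\psi_0|^2,
$$
where $\psi_0$ does not depend on $V_r$.

Let $\Delta=\max(|h|/10,\gamma)$. Consider the two intervals $\operatorname{Re}d\in[\Delta,2\Delta]$ and $\operatorname{Re}d\in[-2\Delta,-\Delta]$. Values of $h/d$ from different intervals differ by at least $2|h|/(5\Delta)$. Throughout one of the intervals, therefore,
$$
\operatorname{Im}\Sigma\ge\frac{\gamma|h|^2}{25\Delta^2}\ge\min\Bigl(4\gamma,\frac{|h|^2}{50R}\Bigr)\ge4\tau .
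$$
There we also have $|\Sigma|\le|X_{11}|+10|h|\le R/2$. The interval corresponds to $|V_r|\le CR$, so it has probability at least $e^{-CR^2}|h|$.

Two given leaves are both marked with probability at most $\pi_0^2$, and there are at most $L^{2r}$ leaves. Bonferroni's inequality and (13) give
$$
\mathsf P\bigl(|\Sigma|\le R/2,\ \operatorname{Im}\Sigma\ge4\tau\bigr)\ge c\,\pi_0\,e^{r-2K^3-CK^6}-L^{4r}\pi_0^2\ge2\pi_0 .
$$
Lemma 3 now yields $\Phi(2\tau)\ge2\pi_0-\delta\ge\pi_0$, proving (14).

The hypothesis of the proposition and Lemma 2(a) give $\Phi(\delta)\ge\pi_0$. Iterating (14), we find $\Phi(\tau_*)\ge\pi_0$.

**Step 3: rare wide ports make almost all ports wide.** Set $\theta_j=\tau_*(R+1)^{-2}e^{-3K^3j}$. For trees of depth $j\geq1$ whose leaves are upper ports, let $\pi_j=\mathsf P(\mathcal T(\Sigma)\ge\theta_j)$. At depth zero the corresponding probability is at least $\pi_0$.

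At depth $j+1$, let $Z$ count the $u$ satisfying
$$
t(X^u)\ge e^{-K^3},\qquad |V_u-z|\le K,\qquad \mathcal T(\Sigma'_u)\ge\theta_j .
$$
By (5), $Z\ge1$ implies $\mathcal T(\Sigma)\ge\theta_{j+1}$. With $k=L^2/16$, independence and Lemma 2(a) give
$$
\mathsf EZ=(1-o(1))k\pi_j,\qquad \mathsf EZ^2\le\mathsf EZ+(1+o(1))k^2\pi_j^2 .
$$
The second-moment inequality then yields
$$
\pi_{j+1}\ge(1-o(1))\frac{k\pi_j}{1+k\pi_j}\ge\min(L\pi_j,1/3).
$$
Hence $\pi_{4r}\ge1/3$ and $\pi_{4r+2}=1-o(1)$. Since $\operatorname{Im}\Sigma\ge\mathcal T(\Sigma)$ and $\theta_{4r+2}\ge2e^{-K^{11}}$, Lemma 3 completes the proof. ∎

### F. Shannon entropy

We now lower $\eta$ in stages. At $\eta=1/L$, the bound $\|H\|\le C\sqrt L$ holds with probability $1-o(1)$. It implies that almost all ports have width at least $L^{-5}$, so the proposition applies.

The ratio $\operatorname{Im}\Sigma_p/\eta$ increases as $\eta$ decreases. Replace $N$ by $N'=\max(N^{1-c_0/4},e^{K^{12}})$. A width of at least $e^{-K^{11}}$ then remains at least
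$$
e^{-K^{11}}N^{-c_0/4}\ge(N')^{-c_0},
$$
so the proposition applies again. After $O(\ell)$ stages we reach $\eta=e^{K^{12}}/D$, and the failure probabilities add up to $o(1)$.

The total width $\gamma_x=-\operatorname{Im}(1/G_{xx})$ does not depend on $V_x$. By Lemma 1(b) it is at least the width of the upper port of $x$, up to a negligible error. At the final value of $\eta$, therefore, a uniform site of the sector satisfies
$$
\mathbb P\bigl(\gamma_x\le2e^{-K^{12}}\bigr)=o(1). \tag{15}
$$

Put $\theta=e^{2K^{12}}/D$. If $p_{\alpha x}>\theta$ and $|E-E_\alpha|\le\eta$, then $\operatorname{Im}G_{xx}\ge\theta/(2\eta)$. This forces $\gamma_x\le1/\operatorname{Im}G_{xx}\le2e^{-K^{12}}$. It follows that
$$
\sum_{|E_\alpha|\le b-1}p_{\alpha x}\mathbf 1\{p_{\alpha x}>\theta\}\le\int_{-b}^b\operatorname{Im}G_{xx}\;\mathbf 1\{\gamma_x\le2e^{-K^{12}}\}\,dE .
$$
Averaging over $V_x$ bounds $\operatorname{Im}G_{xx}$ by a constant. By (15), the mean of the right side is $o(1)$, uniformly over the allowed sectors.

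The remaining energies and sectors carry weight at most $C/b^2$, by (8) and the variance of $M_x$. Here $C$ does not depend on $b$. Let $L\to\infty$ and then $b\to\infty$. Since $2K^{12}\le\ell^{25}$, this proves (7).

Finally, (7) gives $\mu_S\ge(1-o(1))(\ln D-\ell^{25})$, while always $\mu_S\le\ln D$. This completes the proof of the theorem. ∎

## IV. Conclusions and outlook

For every $w>0$, the mean Shannon entropy of the permuted East model changes from $(1-o(1))L\ln2$ to $o(1)$ at
$$
s_c(L)=\tfrac12\ln L+\ln\ln L+O(1).
$$
The crossover seen in Ref. [4] thus corresponds to a sharp threshold, but the threshold has no finite limit. The drift is easy to miss: $s_*$ is about $2.0$ at $L=10$ and about $2.6$ at $L=20$.

The proof uses the East constraint only through (B1) and (B2). The unconstrained hypercube blocks satisfy both, with $L/2$ in place of $L/4$, so the theorem holds for the permuted Ising model as well. Once the blocks are relabelled at random, the constraint can move the threshold only by a bounded amount. The ladder of magnetisation sectors does not suffice for a localised phase.

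The theorem concerns almost all eigenstates, and leaves room for localised states at the spectral edges. It does not fix the $O(1)$ term in $s_c(L)$, which would require following long walks inside a single block. Nor does it cover $w=0$ or the unpermuted model, since the proof uses both the random energies and the random pairing.
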